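# Non-orientable membranes and the spectrum of PS-3 integral equations with non-real critical values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogatyrev represented the antisymmetric eigenfunctions of the Poincaré–Steklov equation with a cubic parameter by pairs of pants, assuming that the critical values of the parameter are real. We remove this assumption. Seven new cases appear, and their membranes are non-orientable. In seven of the resulting twelve cases, including three old ones, we prove that the equations for the moduli have exactly one solution with $\lambda>1$ for each value of the integer parameter. These solutions give the whole spectrum above 1. In one of the other cases we construct multiple eigenvalues.

## 1. Introduction

We study the Poincaré–Steklov equation

$$\lambda\ \mathrm{V.p.}\!\int_I\frac{u(t)\,dt}{t-x}-\mathrm{V.p.}\!\int_I\frac{u(t)\,dR(t)}{R(t)-R(x)}=const,\qquad x\in I:=[-1,1].\tag{1}$$

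Here $R$ is a real rational function of degree three that maps $I$ onto itself and has no critical points on $I$. Such an equation is called PS-3. We call $R$ *generic* if its four critical values are distinct and differ from $\pm1$.

**Origin of the Equation.** Equation (1) is the interface form of a transmission problem for harmonic functions in two adjacent plane domains. Its eigenvalues are the critical values of a ratio of two Dirichlet integrals on $H^{1/2}_{00}(I)$ [1, 6]. Differentiating (1) shows that the numbers $\lambda-1$ are the eigenvalues of a compact self-adjoint operator in this space. Up to a constant factor, its quadratic form has the kernel

$$-\partial_x\partial_t\log\frac{R(x)-R(t)}{x-t}.\tag{2}$$

The kernel is analytic on $I\times I$. So the operator depends continuously on $R$ in norm, and eigenfunctions with $\lambda\ne1$ are Hölder continuous.

**Earlier Results.** Bogatyrev solved the equation with a quadratic parameter [2]. He reduced the cubic equation to a Riemann monodromy problem [3], and then to projective structures in genus two [4]. For generic $R$ with *real* critical values he proved that the antisymmetric eigenfunctions correspond to those pants from an explicit list which are conformally equivalent to the pants of $R$ ([5] for one case, [6] for all five).

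Other positions of the critical values are discussed in [4], but we know of no list of membranes for them. The conclusion of [6] proposes treating the omitted cases. Nor does [6] decide, for a given equation, which integer parameters in the list occur, or how often.

**Outline of the Results.** Theorem 1 extends the representation to all generic $R$. Theorem 2 settles existence and uniqueness for $\lambda>1$ whenever some point of $I$ has non-real pre-images: the $k$-th eigenvalue is simple, and its membrane has integer parameter $k$. Corollary 2 shows that simplicity can fail without this hypothesis.

## 2. The Space of Equations

### 2.1. Seven new cases

Write $R=P/Q$, and let $\Delta(y)$ be the discriminant of $P(x)-yQ(x)$. Let $E\subset\hat{\mathbb R}$ be the closure of the set where $\Delta<0$, that is, where $y$ has two non-real pre-images. Composing $R$ on either side with a Möbius map preserving $I$ does not change the spectrum [6, Lemma 1], so $\infty$ plays no special role.

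Let $x_1,x_2,x_3$ be the branches of $R^{-1}$, with $x_1(I)=I$. We write $T_s$ for the transposition fixing $s$ and for its permutation matrix.

**Four real critical values.** These are the cases $\mathcal A,\mathcal B1,\mathcal B21,\mathcal B22,\mathcal B23$ of [6]. In the last three, jointly called $\mathcal B2$, the set $E$ consists of a blue segment, which meets $I$ and carries $T_1$, and a green segment, which carries $T_2$.

**One non-real pair $a,\bar a$.** Now $E$ is one segment. Join $a$ to $\bar a$ by a symmetric arc $\gamma$ that crosses the real axis once, at $y_0\notin E$. The fibre over $y_0$ is real, so $a$ and $\bar a$ give the same transposition. Hence the branches are single-valued outside $E\cup\gamma$. The transpositions on $E$ and $\gamma$ differ, since the covering is connected.

If $I$ contained $\hat{\mathbb R}\setminus E$, then $x_1$ would be regular at both ends of $E$, and so fixed by both transpositions. Thus $I\cap E$ is connected or empty, and we may take $y_0\notin I$. After numbering $x_2,x_3$ suitably, we have:

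- $\mathcal C0$: $I\cap E=\emptyset$, and $\gamma$ carries $T_1$.
- $\mathcal C1$: $I\cap E=\emptyset$, and $\gamma$ carries $T_3$.
- $\mathcal C2$: $I\cap E\ne\emptyset$, $E$ carries $T_1$, and $\gamma$ carries $T_2$. The subcases are $\mathcal C21$ ($I\subset E$), $\mathcal C22$ ($I\supset E$) and $\mathcal C23$ (neither).

**Two non-real pairs.** There are two cases.

- $\mathcal D1$: $E=\emptyset$. We take two disjoint arcs $\gamma,\gamma'$ as above. They carry different transpositions.
- $\mathcal D2$: $E=\hat{\mathbb R}$. A real point has one real pre-image and one in each half-plane, so the monodromy along the real axis is trivial. The two critical values in the upper half-plane therefore give the same transposition. By connectedness it moves $x_1$, and we take it to be $T_2$.

### 2.2. The surface associated to $R$

The curve $M:\ w^2=(1-y^2)\Delta(y)$ has genus two. It has the involutions $H(y,w)=(y,-w)$ and $\sigma(y,w)=(\bar y,\bar w)$.

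**Definition.** $\mathcal P(R):=M/\sigma$.

For real critical values this is the pair of pants of [6]. In the new cases we call the boundary ovals over $I\setminus E$ *red* and those over $E\setminus I$ *blue*.

In cases $\mathcal C$ and $\mathcal D1$, cut the sphere along $I\triangle E$ and the arcs $\gamma$. The involution $\sigma$ exchanges the two sheets of $M$ over the cut sphere. So $\mathcal P(R)$ is the cut sphere with a cross-cap at each arc: the point $y$ of one bank is sewn to the point $\bar y$ of the other.

In case $\mathcal D2$, the part of $M$ over the closed upper half-plane is an annulus. We obtain $\mathcal P(R)$ by sewing together the two copies of $I$ on its boundary.

Thus $\mathcal P(R)$ is a projective plane with two holes in cases $\mathcal C$, and a Klein bottle with one hole in cases $\mathcal D$.

## 3. From the Equation to Projective Structures

The reduction is Bogatyrev's [3, 4, 6]. We give it in a form that does not depend on the position of the critical values.

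### 3.1. Step 1: the functional equation

Put $\Phi(x)=\int_Iu(t)(t-x)^{-1}dt+c$ and $W_s(y)=\Phi(x_s(y))$.

Every eigenvalue lies in $(0,3)$. Indeed, $W_1+W_2+W_3$ is, up to a constant, the Cauchy integral of $\pm u\circ x_1$. So $\lambda$ is the ratio of its Dirichlet integral to that of $\Phi$, and the Cauchy–Schwarz inequality gives $\lambda\le3$. Equality would force $W_1'=W_2'$, whereas only $W_1'$ jumps across $I$.

From now on $\lambda\ne1$ and $\delta:=2/(\lambda-1)$.

**Lemma 1** ([3]; [6, Lemma 2]). *With a suitable choice of $c$, the eigenfunctions correspond bijectively to the non-zero functions $\Phi$, holomorphic outside $I$ and with Hölder boundary values, such that*

$$\Phi(x+i0)+\Phi(x-i0)=\delta\bigl(\Phi(x_2)+\Phi(x_3)\bigr),\qquad x\in I,\quad x_s=x_s(R(x)).\tag{3}$$

The proof uses only the partial fraction expansion of $R'(t)/(R(t)-R(x))$, so it applies to every cubic $R$.

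### 3.2. Step 2: the monodromy problem

By (3), the vector $W=(W_1,W_2,W_3)$ continues across $I$ by means of the matrix

$$T_0:\ W\mapsto(-W_1+\delta W_2+\delta W_3,\ W_2,\ W_3),$$

which commutes with $T_1$. The matrices $T_0,\dots,T_3$ are reflections for the form

$$J(W)=\lambda(W_1^2+W_2^2+W_3^2)-(W_1+W_2+W_3)^2$$

of signature $(2,1)$. Since $W$ is bounded near the six branch points, it is holomorphic on the universal cover $\widetilde M$.

Let $\Gamma$ be the group of all lifts of $1,H,\sigma,H\sigma$ to $\widetilde M$, and let $\Gamma_0$ consist of the lifts of $1$ and $\sigma$. Continuation and complex conjugation define a representation $g\mapsto T_g$ of $\Gamma$ by products of the $T_s$. It depends only on $R$ and $\lambda$. By Lemma 1, the real eigenfunctions correspond to the non-zero holomorphic vectors on $\widetilde M$ satisfying

$$W\circ g=T_gW\quad(g\text{ holomorphic}),\qquad W\circ g=T_g\overline W\quad(g\text{ antiholomorphic}).\tag{4}$$

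We have $\det T_g=-1$ exactly for the lifts of $H$ and $\sigma$. For holomorphic $g$ this holds because the six local monodromies are reflections. It then suffices to test one antiholomorphic $g$. At a regular real value $y\notin I$, conjugation permutes the fibre by a transposition if $w$ is real, and trivially if $w$ is imaginary.

The function $J(W)$ is holomorphic on $M$, hence a real constant. As in [6], a real eigenfunction is called *antisymmetric* if $J(W)\le0$.

### 3.3. Step 3: projective structures

Put $\varepsilon=e^{2\pi i/3}$ and $\mu=\sqrt{(3-\lambda)/(2\lambda)}$. Attach to $W$ the vector field

$$F_W=(V_1t^2-2V_2t+V_3)\,\partial_t$$

on the $t$-sphere, where

$$V_1=W_1+\varepsilon^2W_2+\varepsilon W_3,\quad V_2=\mu(W_1+W_2+W_3),\quad V_3=W_1+\varepsilon W_2+\varepsilon^2W_3.$$

Then $V_2^2-V_1V_3=-3J(W)/(2\lambda)$. Introduce the anticonformal involutions

$$r_0(t)=\frac{\mu-\bar t}{1-\mu\bar t},\qquad r_1(t)=\bar t,\qquad r_2(t)=\varepsilon^2\bar t,\qquad r_3(t)=\varepsilon\bar t,$$

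and put $\xi=r_0r_1$. They all commute with $t^*=1/\bar t$. For $\lambda>1$ the map $r_0$ is the reflection in the circle

$$K:\ |t-\mu^{-1}|^2=\mu^{-2}-1,$$

which meets the unit circle orthogonally at $e^{\pm i\arccos\mu}$. For $\lambda<1$ it has no fixed points.

A direct check shows that $F_{T_s\overline W}$ is the image of $F_W$ under $r_s$, and that $F_{\overline W}$ is minus its image under $*$. So (4) becomes

$$F_{W\circ g}=\pm\rho(g)_*F_W,\tag{5}$$

with the plus sign exactly on $\Gamma_0$. Here $\rho(g)$ is obtained from $T_g$ by replacing each $T_s$ by $r_s$, and composing with $*$ if $g\notin\Gamma_0$.

**Definition.** A *structure* is a meromorphic function $p$ on $\widetilde M$ with $p\circ g=\rho(g)\circ p$ for all $g\in\Gamma_0$. Its *mirror* is the structure $\hat p=\rho(\eta)^{-1}\circ p\circ\eta$, where $\eta$ is any lift of $H$. Its *branching number* $b$ is half the number of its critical points on $M$. It is *admissible* if $b=0$ or $b=1$.

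A structure is never constant, since $\rho(\pi_1M)$ contains $t\mapsto\varepsilon t$ and $\xi$, which have no common fixed point. On $\mathcal P(R)$, a simple boundary critical point contributes $1/2$ to $b$.

**Lemma 2.** *For an antisymmetric eigenfunction, the zeros of $F_W$ form a pair $\{p,\hat p\}$ of admissible structures. Conversely, the eigenfunctions giving a prescribed admissible pair form, together with zero, a real space of dimension $2-b$. They are*

$$u(x)=\operatorname{Im}\Bigl[V\Bigl(1+p\hat p+\frac{p+\hat p}{2\mu}\Bigr)\Bigr]_{y=R(x)+i0}.\tag{6}$$

*If $\hat p\not\equiv p$, then $b=1$ and $V=c_0/(p-\hat p)$. If $\hat p\equiv p$, then $V=\omega/dp$, where $\omega=(c_0+c_1y)\,dy/w$ vanishes at the critical points of $p$. The constants $c_0,c_1$ are real.*

*Proof.* Let $\mathsf D(p)$ be the divisor of critical points on $M$. If $\hat p\not\equiv p$, the quadratic differential $\Omega=dp\,d\hat p/(p-\hat p)^2$ is single-valued on $M$. In a local coordinate one sees that

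$$(\Omega)\le\mathsf D(p)+\mathsf D(\hat p),\tag{7}$$

with equality exactly when $p$ and $\hat p$ never meet. The two sides have degrees $4$ and $4b$.

Suppose $J(W)<0$. Then $F_W$ has two distinct zeros, at which its derivatives are real and opposite. By (5), the zero with positive derivative is a structure and the other is its mirror. Equality in (7) gives $b=1$.

Suppose $J(W)=0$. Then $F_W$ has a double zero $p=\hat p$, and $V_1dp$ is a holomorphic differential on $M$ with divisor $\mathsf D(p)+(W)$. The divisor $(W)$ is $H$-invariant. If it had degree one, $W$ would have a simple zero at a Weierstrass point. The leading coefficient would be a null $(-1)$-eigenvector of a reflection, which is impossible. So $b$ is $0$ or $1$.

Conversely, let $p$ be admissible. If $\hat p\not\equiv p$, then (7) forces $b=1$ and $p\ne\hat p$ everywhere. The solutions of (5) with these zeros are the real multiples of $(t-p)(t-\hat p)(p-\hat p)^{-1}\partial_t$.

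If $\hat p\equiv p$, the solutions are $(t-p)^2(\omega/dp)\,\partial_t$, with $\omega$ real and $(\omega)\ge\mathsf D(p)$. Near a Weierstrass point $p$ is odd in suitable coordinates, so $\mathsf D(p)$ has even order there. Being invariant under $H$ and $\sigma$, the divisor $\mathsf D(p)$ is therefore zero or the divisor of a real holomorphic differential. This gives the dimension $2-b$.

Formula (6) follows from $\pi u=\pm\operatorname{Im}W_1$ and $3W_1=V_1+V_3+V_2/\mu$. ∎

We can now read off $\rho$. On the cut sphere $W(\bar y)=\overline{W(y)}$. Hence an oval whose cut carries $T_s$ goes to the fixed circle of $r_s$, and a cross-cap carrying $T_s$ has monodromy $r_s$ along its core. In case $\mathcal C2$ the function $p$ jumps by $\xi$ across $I\cap E$, which joins the two ovals.

In case $\mathcal D2$ the function $p$ is single-valued on the annulus. On the first copy of $I$ we have $W=T_0T_1\overline W$. So the value on the second copy is $T_2T_0T_1\overline W$.

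| Case | Circles of the ovals | Monodromy of the ovals | Remaining monodromy |
|---|---|---|---|
| $\mathcal C0$ | $K$; $\varepsilon^{\pm1}\hat{\mathbb R}$ | trivial | $r_1$ on the cross-cap |
| $\mathcal C1$ | $\varepsilon K$; $\varepsilon^{\pm1}\hat{\mathbb R}$ | trivial | $r_1$ on the cross-cap |
| $\mathcal C2$ | $K$ if red, $\hat{\mathbb R}$ if blue | $\xi$ | $r_2$ on the cross-cap |
| $\mathcal D1$ | $K$ | trivial | two of $r_1,r_2,r_3$ on the cross-caps |
| $\mathcal D2$ | $\hat{\mathbb R}$ | trivial | trivial around the annulus, $r_2\xi$ across it |

*Table 1. In case $\mathcal C1$, here and in Sects. 4–6, we work with $\varepsilon p$ in place of $p$.*

A red oval requires $\lambda>1$. Among the new cases, therefore, only $\mathcal C21$ and $\mathcal D2$ allow structures with $\lambda<1$.

## 4. Statement of the Results

### 4.1. Tailoring the membranes

A *membrane* is a compact surface with charts to the $t$-sphere, possibly branched, whose transition maps are products of the $r_s$. Its *mirror image* has the charts composed with $*$. A structure $p$ turns $\mathcal P(R)$ into a membrane, and $\hat p$ gives the mirror image.

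A *fitting* of a membrane is a conformal homeomorphism of $\mathcal P(R)$ onto it under which a chart pulls back to a structure. In other words, it respects the data of Table 1. Fittings that give the same structure are identified.

Each membrane below is a closed membrane with disjoint holes, one for each oval. A hole belonging to a circle $O$ is of one of two kinds.

- A *slot* is a simple arc lying over $O$, without critical points.
- A *cap of degree $d$* is a closed disc that covers one of the two round discs bounded by $O$ with degree $d$, branched at most at its centre. If a simple critical point lies on its rim, the cap may have a *tail*: a simple arc over $O$ leaving that point.

In case $\mathcal C2$ the closed membrane has two cone points of order two. Its holes are symmetric slots or caps taken modulo the involution.

**Flat membranes (cases $\mathcal C2,\mathcal D2$; $1<\lambda<3$).** Regard the unit disc as the hyperbolic plane. Then $\xi$ is the half-turn about the point $t_0=K\cap(0,1)$, which lies at distance $\operatorname{artanh}\mu$ from $0$. Drop the perpendicular from $t_0$ to $\varepsilon\mathbb R$. The resulting right triangle has angle $\pi/3$ at $0$. So the length $\ell$ of the perpendicular and the cotangent $\nu$ of the angle at $t_0$ satisfy

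$$\lambda=\frac{\tanh3\ell}{\tanh\ell},\qquad \nu=\sqrt{\frac{2\lambda}{\lambda-1}}.$$

Let $\zeta=e^z$ be the Möbius coordinate taking the disc to the right half-plane, $t_0$ to $1$, and the foot of the perpendicular to $e^\ell$. Then $\xi$, $r_2$ and $*$ lift to $z\mapsto-z$, $z\mapsto2\ell-\bar z$ and $z\mapsto\bar z+\pi i$. The circles $\hat{\mathbb R}$ and $K$ lift to the curves

$$\text{blue: }\ \sinh\operatorname{Re}z=-\nu\sin\operatorname{Im}z,\qquad\text{red: }\ \sinh\operatorname{Re}z=\nu^{-1}\sin\operatorname{Im}z.$$

The closed membrane of *index* $k=1,2,\dots$ is $\mathbb C/\Lambda_k$, with the following generators and slots.

| Case | Generators of $\Lambda_k$ | Slots |
|---|---|---|
| $\mathcal C2$ | $-z,\quad 2\ell-\bar z+2\pi ik$ | $\lvert\operatorname{Im}z\rvert\le h_1$ and $\lvert\operatorname{Im}z-2\pi k\rvert\le h_2$, on the curves of the colours of the ovals |
| $\mathcal D2$ | $z+2\pi ik,\quad\bar z+2\ell$ | $h_1\le\operatorname{Im}z\le h_2$, on the blue curve |

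The only restriction on $h_1,h_2$ is that the arcs have positive length and that their distinct $\Lambda_k$-images be disjoint.

The pants $\mathcal{PB}2s(\lambda,h_1,h_2|k)$ of [6] are flat in the same sense. Their generators are $-z$, $z+2\pi ik$ and $2\ell-\bar z$, and the line $\operatorname{Re}z=\ell$ is the green oval. By the main theorem of [6], they represent all antisymmetric eigenfunctions in case $\mathcal B2$.

**Rational membranes (cases $\mathcal C0,\mathcal C1$; $1<\lambda<2$).** The closed membrane is the $v$-sphere modulo $v\mapsto-1/\bar v$. In case $\mathcal C0$ the chart is

$$\frac{t-1}{t+1}=h_1\Bigl(\frac{v}{(v-h_2)(1+h_2v)}\Bigr)^m,\qquad m\ge1,\quad h_1\in\mathbb R\setminus\{0\},\quad h_2>0.\tag{8}$$

The red cap is centred at $v=0$ and covers the inside of $K$. The blue cap is centred at $v=h_2$.

In case $\mathcal C1$ put $q=\varepsilon\exp(-\tfrac i2\arccos\mu)$. The chart is

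$$\frac{t-q}{t-\bar q}=e^{ih_1}v^m\Bigl(\frac{v-h_2}{1+h_2v}\Bigr)^n,\qquad m\ge n\ge0,\quad m\geq1,\quad m+n\text{ even},\tag{9}$$

with $h_1$ real and $h_2>0$. The red cap is centred at $v=0$ and covers the inside of $\varepsilon K$. For $n>0$ the blue cap is centred at $v=h_2$ and has its rim over $\varepsilon\hat{\mathbb R}$. For $n=0$ the blue hole is a slot, whose ends replace $h_1,h_2$ as parameters.

In both cases we allow all parameters for which these holes exist and are disjoint.

**Patchworks (case $\mathcal D1$ with $1<\lambda<2$; cases $\mathcal C21,\mathcal D2$ with $0<\lambda<1$).** In case $\mathcal D1$ let $G=\langle r_1,r_2\rangle$ and $\Theta=\{1,\varepsilon,\varepsilon^2\}$. Otherwise let $G=\langle\xi,r_2\rangle$, and let $\Theta$ be the $G$-orbit of the fixed points of $\xi$. In both cases $\Theta$ lies on the unit circle.

Identify the two hemispheres bounded by the unit circle by means of $*$. The generators of $G$ then act as reflections in two geodesics. Let $\varphi$ be the distance from their common point, the signed distance from their common perpendicular, or the Busemann function tending to $-\infty$ at their common end, whichever applies. The function $\varphi$ is $G$-invariant, and its gradient lines are geodesics.

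A *patch* is a closed hemisphere or, if $(r_2\xi)^2$ is hyperbolic, a *ring*: the quotient of a hemisphere by a power of $(r_2\xi)^2$, with its two rims. To make a *cross-seam*, cut one or two patches along two disjoint $G$-equivalent ascending gradient rays of $\varphi$, and sew the banks crosswise. This creates one simple critical point.

A *patchwork* is sewn from finitely many patches. Their rims are divided by vertices into edges, and the edges are sewn in pairs by elements of $G$. A rim may have no vertices. We require:

1. The vertices are the centres of the caps, which lie over $\Theta$, and possibly one extra vertex of valence four.
2. There is at most one of the following: a cross-seam, an extra vertex, a slot.
3. All but at most twenty patches are digons (hemispheres with two vertices) or rings without vertices.

So a patchwork consists of a bounded number of pieces joined by chains of digons or rings. Besides $\lambda$, it has at most two real parameters: the free critical value, or the ends of a slot or tail. Unlike the first two lists, this one is combinatorial, and we do not reduce it to normal forms.

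### 4.2. The main theorems

**Theorem 1.** *Let $R$ be generic with a non-real critical value, and let $\lambda\ne1$. The admissible structures are exactly the fittings of the membranes listed above for the case of $R$ and the given $\lambda$, and of their mirror images.*

*Consequently, each antisymmetric eigenfunction belongs to exactly one mirror pair of fittings and is given by (6). A pair with critical points gives one eigenfunction up to a factor. A pair without critical points, which must be a patchwork, gives a two-dimensional space of eigenfunctions.*

Together with [6], this covers all generic PS-3 equations.

**Theorem 2.** *Let $R$ be generic and $I\cap E\ne\emptyset$ (cases $\mathcal B2,\mathcal C2,\mathcal D2$). Then the eigenvalues of (1) greater than 1 are simple and form an infinite sequence*

$$3>\lambda_1>\lambda_2>\dots\to1.$$

*The eigenfunction of $\lambda_k$ is antisymmetric and is represented by a flat membrane of index $k$. Thus, for each $k\ge1$, exactly one flat membrane of index $k$ fits $\mathcal P(R)$, up to isomorphism and mirror image.*

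### 4.3. Corollaries

**Corollary 1.** *In cases $\mathcal C0,\mathcal C1,\mathcal D1$, every eigenvalue $\lambda\ne1$ with an antisymmetric eigenfunction lies in $(1,2)$.*

This is read off from the list.

**Corollary 2.** *Every $\lambda\in(1,2)$ is a multiple eigenvalue of some generic PS-3 equation.*

*Proof.* View the two hemispheres as triangles with vertices $1,\varepsilon,\varepsilon^2$. Sew each side of the first to the same side of the second. Use the identity for one side, and for each of the other two use the reflection $r_s$ that reverses it. All six corners meet, so we get a Klein bottle with one vertex and monodromy group $\langle r_1,r_2\rangle$.

For $\lambda<2$ the discs inside $K,\varepsilon K,\varepsilon^2K$ are disjoint. Their six halves form a cap of degree 3. Removing it leaves a membrane $X$ without critical points.

The complex double of $X$ is a real curve of genus two with one non-separating oval. It therefore has an equation $w^2=(1-y^2)\Delta(y)$ with a positive quartic $\Delta$. So $X$ is a sphere slit along $I$, with cross-caps at two arcs $\gamma,\gamma'$. The monodromies of their cores generate $\langle r_1,r_2\rangle$, hence are two different reflections. Choose the chart to be holomorphic on the cut sphere and to send the oval to $K$.

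Sew three spheres along $\gamma,\gamma'$ by the corresponding transpositions. This gives a real cubic $R$, which we normalize so that the copy of $I$ on the first sheet is $I$. Then $R$ is in case $\mathcal D1$, and $X$ fits $\mathcal P(R)$ with $b=0$. Apply Lemma 2. ∎

## 5. Auxiliary Constructions

The next lemma adapts Constructions 1 and 2 of [6].

**Lemma 3.** *The membrane of an admissible structure is a closed membrane with holes as in Sect. 4.1. Apart from the centres of caps, the closed membrane has at most one critical point. That point is simple, and it is absent if there is a slot. Moreover:*

*(a) If an oval has trivial monodromy, the centre of its cap can be placed over any interior point of the round disc. Filling the hole adds $d-1$ to the branching number, where $d=0$ for a slot.*

*(b) In case $\mathcal C2$ the holes are slots through the cone points if $\lambda>1$, and caps centred at the cone points if $\lambda<1$.*

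*Proof.* Take an oval with trivial monodromy and circle $O$, and orient a collar of it. The motion of $p$ along $O$ reverses at each critical point of odd multiplicity. So the oval carries zero or two critical points, counted with multiplicity.

If the motion never reverses, the oval covers $O$ some number $d\ge1$ of times, and the collar lies on one side of $O$. Attach a $d$-sheeted cover of the disc on the other side. A double critical point on the oval has interior angle $3\pi$, so it becomes a simple critical point on the rim.

Otherwise two simple critical points, each with interior angle $2\pi$, divide the oval into two arcs. Their angular lengths differ by $2\pi d$ with $d\ge0$, and the collar lies on opposite sides of $O$ along them. Starting from one critical point, sew the shorter arc to the longer. The starting point becomes regular. If $d=0$, the other critical point becomes regular too, and we have closed a slot. If $d>0$, attach a cap of degree $d$ to what remains. The seam is its tail, and the angle at the root of the tail is $2\pi+\pi+\pi=4\pi$. Counting critical points in each case gives (a).

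Now let the monodromy be $\xi$. For $\lambda<1$ it acts on $O=\hat{\mathbb R}$ as a rotation by $\pi$. The net advance of $p$ along the oval is then an odd multiple of $\pi$. The same construction applies, with a cap taken modulo this rotation.

For $\lambda>1$ the map $\xi$ reverses $O$. Each of the two ovals then has an odd number of critical points, hence exactly one, and there are no others. On the double cover of a collar we have two critical points and $d=0$. The sewing is canonical, so it descends to the quotient. ∎

We shall use two counting facts. First, let $\zeta$ be a non-constant meromorphic function on a sphere or torus, defined up to constant multipliers. It has equally many zeros and poles, say $N$. The degree of $d\zeta/\zeta$ gives

$$\#\{\text{critical points}\}=2N-2\ \text{ (sphere)},\qquad\#\{\text{critical points}\}=2N\ \text{ (torus)}.\tag{10}$$

Second, suppose the chart is single-valued of degree $N$. Since the closed caps are disjoint,

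$$\text{the degrees of the caps covering any given point add up to at most }N.\tag{11}$$

Every listed membrane has $b\le1$, with $b=1$ for the flat and rational ones. Indeed, the flat ones and (9) with $n=0$ have two slot ends and no other critical points. The other rational charts have exactly one antipodal pair of simple critical points besides the centres. For patchworks this is condition 2.

Hence every fitting is admissible. By Lemma 2, to prove Theorem 1 it remains to show that every admissible structure is in the list.

## 6. Proof of Theorem 1

### 6.1. Cases $\mathcal C0$ and $\mathcal C1$

Here $\lambda>1$. The orienting cover of the closed membrane is a sphere with a free anticonformal involution, which we write as $v\mapsto-1/\bar v$. On it $p$ is a rational function of some degree $N$, with $p(-1/\bar v)=\overline{p(v)}$. There are two red holes of degree $m$ and two blue holes of degree $n$. By Lemma 3 and (10),

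$$N=m+n+b-1.$$

Take the pair of points $\{1,-1\}$ in case $\mathcal C0$, and $\{q,\bar q\}$ in case $\mathcal C1$. Each of the circles of the four holes separates this pair. For $\mathcal C1$, note that $q$ lies inside $\varepsilon K$ and outside $\varepsilon^2K$, with $5\pi/12<\arg q<2\pi/3$.

So all caps can be centred over the pair. Counting its pre-images gives $2m+2n\le2N$. Hence $b=1$, $N=m+n$, and the centres are the only pre-images.

In case $\mathcal C0$, antipodal centres lie over the same point. So the red centres lie over one point of the pair, the blue centres over the other, and $m=n=N/2$. The blue caps cover $0$, so by (11) the red ones do not. Thus the red caps cover the inside of $K$, and do so $N$ times. By (11) again, $K$ misses the blue lines, which means $\lambda<2$. After a rotation of the $v$-sphere, the zeros and poles of $(p-1)/(p+1)$ give (8). The symmetry makes $h_1$ real.

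In case $\mathcal C1$, antipodal centres lie over different points. This gives formula (9), and the symmetry forces $m+n$ to be even and the constant factor to have modulus one. It remains to locate the caps, using (11).

- At $0$ we get $2n\le N$, so $m\ge n$ and $m\ge1$. The red caps cannot cover $0$, since $2m+2n>N$. So they cover the insides of $\varepsilon K$ and $\varepsilon^2K$.
- Let $n>0$. The point $\varepsilon$ is covered $N$ times by one red cap and the blue cap with rim over $\varepsilon\hat{\mathbb R}$. So the other blue cap covers the half-plane bounded by $\varepsilon^2\mathbb R$ that misses $\varepsilon$. It is therefore centred over $\bar q$.
- Suppose $\lambda\ge2$. Then $-1$ lies in both red discs, so $m=n$. But $e^{i\pi/3}$ lies in one red disc and both blue ones, and $m+2n>N$. Hence $\lambda<2$. ∎

### 6.2. Cases $\mathcal C2$ and $\mathcal D2$ with $\lambda>1$

**Case $\mathcal C2$.** By Lemma 3, the closed membrane is a projective plane with two cone points and no critical points. Its monodromy group is the infinite dihedral group $\langle\xi,r_2\rangle$. The subgroup generated by $(r_2\xi)^2:\zeta\mapsto e^{4\ell}\zeta$ defines a four-sheeted cover, which is a torus.

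By (10), $\zeta(p)$ has no zeros or poles on this torus. So $dz$ is a holomorphic differential, and $z$ identifies the universal cover with $\mathbb C$. The covering group is generated by a lift of $\xi$ and a lift of $r_2$ without fixed points:

$$z\mapsto-z+2\pi ij,\qquad z\mapsto2\ell-\bar z+2\pi ik,\qquad j,k\in\mathbb Z,\quad k\ne0.$$

A change of the branch of $z$ changes $j$ by an even number, and the mirror image replaces $j$ by $1-j$. Inverting the second generator changes the sign of $k$. So we may take $j=0$ and $k>0$. The cone points are then $0$ and $2\pi ik$, and the slots are arcs of the red or blue curve centred at these points.

**Case $\mathcal D2$.** The orienting cover of the closed membrane is a torus with two holes of degree $d$. The circle $\hat{\mathbb R}$ separates the points $\zeta=0,\infty$, and $r_2\xi$ fixes each of them. So both caps can be centred over the same one of these points. By (10),

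$$2d\le N=b+d-1.$$

Therefore $b=1$ and $d=N=0$. The hole is a slot, and $z$ again identifies the universal cover with $\mathbb C$. By Table 1, the covering group is generated by $z\mapsto z+2\pi ik$ with $k\ne0$ and $z\mapsto\bar z+2\ell+2\pi ij$. The same normalizations give $j=0$ and $k>0$. ∎

### 6.3. The remaining cases

In case $\mathcal D1$ we first locate $\lambda$, knowing that $\lambda>1$. The function $p$ is single-valued on a six-sheeted cover of the closed membrane. This cover is a torus with six holes of degree $d$. By (10), $N=3(b+d-1)\le3d$, so $d\ge1$. By (11) at $0$, the caps cover the insides of $K,\varepsilon K,\varepsilon^2K$, two caps for each. If $\lambda\ge2$, the point $-1$ would be covered $4d$ times. So $\lambda<2$.

We now treat all three patchwork cases together, by cutting along the pre-image of the invariant circle. This method is Goldman's [7]. See [8] for branched structures and [9] for nets with digons.

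Centre the caps over $\Theta$, and call the pre-image of the unit circle the *net*. It is a graph on the closed membrane $X$, possibly with closed edges. Its vertices are the centres of the caps, and the free critical point if that lies on the net. Each face inherits a hyperbolic metric, complete because $X$ is compact. The function $\varphi$ is single-valued on each face.

Suppose a face contains the free critical point. Take the two lifts, starting there, of an ascending gradient ray of $\varphi$. Since $\varphi$ increases to $+\infty$ along them, they are properly embedded. Being distinct gradient lines, they do not meet again. Cut along both and resew the banks the other way. The point of angle $4\pi$ splits into two regular points, and we get one or two complete smooth hyperbolic surfaces. The original face is recovered from them by a cross-seam.

Each smooth piece is the quotient of a hemisphere by a discrete subgroup of $G$ acting freely. Such a subgroup is trivial or is generated by a power of $(r_2\xi)^2$. A parabolic generator would give a cusp away from the rays. This is impossible, since every end of a face borders the net and has infinite area. So each piece is a patch, and conditions 1 and 2 hold by Lemma 3.

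For condition 3, let $c_O$ be the number of corners of a face $O$. Euler's formula gives

$$\sum_O\bigl(\chi(O)-\tfrac12c_O\bigr)=\chi(X)-\#\{\text{vertices}\}\ge-2.$$

Each term is at most 1. Among the faces without a cross-seam, digons and vertex-free rings contribute 0, and only hemispheres with $c_O\le1$ contribute a positive amount.

Such a hemisphere has an edge that goes once around the unit circle. The face across this edge is not a ring, whose rims cover smaller arcs. It is not a hemisphere either, for then $X$ would be a sphere or a projective plane without cone points. So it is the seamed face.

Each hemisphere of the seamed face has an end of the seam on its rim. Hence the closure of our edge contains one of the two ends of the seam, and there are at most four such edges. The positive terms therefore add up to at most 5, and there are at most 14 negative terms. Counting the patches of the seamed face as well, we get at most $14+4+2=20$ exceptional patches. Theorem 1 is proved. ∎

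## 7. Proof of Theorem 2

We deform $R$ to a quadratic function and follow the eigenvalues. Let $\mathcal U$ be the set of all PS-3 parameters, generic or not, with $\Delta<0$ somewhere on $I$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues above 1, with multiplicity. Put $\lambda_k=1$ if there are fewer than $k$ of them. By (2), each $\lambda_k$ is continuous in $R$.

### 7.1. The sign of the invariant

**Lemma 4.** *Let $R\in\mathcal U$ and $\lambda>1$. Every real eigenfunction has $J(W)<0$. If some real $y\notin I$ has only real pre-images, then $\lambda$ is simple.*

*Proof.* Put $B=W_2+W_3$ and $A=(\lambda-1)W_1-B$. Then

$$J(W)=\frac{A^2}{\lambda-1}-\frac{\lambda(3-\lambda)}{2(\lambda-1)}B^2+\frac\lambda2(W_2-W_3)^2.\tag{12}$$

On the part of $I$ where $\Delta<0$, the number $B$ is real and $W_2-W_3$ is imaginary. By (3), $A$ is imaginary there too. So $J(W)\le0$, and equality would make $W$ vanish on an interval.

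For $y$ as in the statement, $u\mapsto W(y)$ embeds the real eigenspace into $\mathbb R^3$ as a negative definite subspace. Since $J$ has signature $(2,1)$, this subspace is a line. ∎

For generic $R\in\mathcal U$, each real eigenfunction with $\lambda>1$ thus has a flat membrane, and hence an index. Its structure $p$ omits the points $\zeta=0,\infty$.

### 7.2. The index under deformation

The index is a winding number: $\arg\zeta(p)$ changes by $\pm2\pi$ times the index along the following path $\Upsilon$ in the $y$-plane.

In case $\mathcal B2$, $\Upsilon$ is a loop closely surrounding the green segment. In cases $\mathcal C2$ and $\mathcal D2$ it runs once along the upper bank of the real axis, with a small detour above $I$. In case $\mathcal C2$ it starts and ends at $y_0$, and is homotopic in $\mathcal P(R)$ to the core of the cross-cap. In case $\mathcal D2$ it is homotopic to the core of the annulus. In each case the claim follows from the generators of $\Lambda_k$.

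Consider a path $R_\tau$ in $\mathcal U$ that is generic except at finitely many *walls*. At a wall, either an end of the blue segment passes through $\pm1$, or the segment $\hat{\mathbb R}\setminus E$ shrinks to a point $y_0\notin I$ and disappears. Lemma 4 gives simplicity at both kinds of wall.

**Lemma 5.** *Suppose $\lambda_k>1$ at one generic point of such a path. Then $\lambda_k>1$ along the whole path, and all its real eigenfunctions have the same index at all generic points.*

*Proof.* **Local constancy.** Let $\lambda_k(\tau_*)>1$ and $\tau\to\tau_*$. Along a subsequence, normalized eigenfunctions converge in $H^{1/2}_{00}(I)$ to an eigenfunction. The constants $c$ converge too, as one sees by integrating (3) over $I$ and using $\lambda\ne3$. So $\Phi$ converges locally uniformly outside $I$, and $W$ converges uniformly on $\Upsilon$. Since $J<0$ in the limit, $p$ converges uniformly as well.

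The limit of $p$ still omits $\zeta=0,\infty$ on $\Upsilon$. These two points lie on the unit circle and off $\hat{\mathbb R}$. At a real point of $\Upsilon$, either $W=T_1\overline W$ and $p\in\hat{\mathbb R}$, or $W$ is real and $|p|\ne1$. On the rest of $\Upsilon$ we apply Hurwitz's theorem. So the winding numbers converge.

The limiting index does not depend on the subsequence. At a wall this follows from simplicity, since $p$ and $\hat p$ have equal index. At a generic point the same continuity makes the index constant on the projectivized real eigenspace, which is connected.

**The eigenvalue stays away from 1.** Let $\tau\to\tau_*$ with $\lambda_k(\tau)>1$ and a fixed index $j$. Take a conjugate pair of critical values that stays non-real, or the ends of the green segment in case $\mathcal B2$. Join them by an arc that crosses the real axis once, inside $I\cap E$. Let $\Upsilon'$ be a thin loop around this arc. It can be kept fixed for $\tau$ near $\tau_*$.

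The loop lifts to a closed curve on $M$ that misses the red and blue ovals. Its monodromy is $T_2\cdot(T_0T_1)T_2(T_0T_1)$ or the inverse, which acts on $p$ as $(r_2\xi)^{\pm2}$. So $\operatorname{Re}z$ changes by $\pm4\ell$ along it.

The membrane has area at most $4\pi j\ell$ in the metric $|dz|$. The mean value inequality therefore gives $|dz/dy|\le C\sqrt{j\ell}$ on $\Upsilon'$, with $C$ independent of $\tau$. Hence $4\ell\le C'\sqrt{j\ell}$. So $\ell$ is bounded, and $\lambda_k(\tau_*)>1$. ∎

### 7.3. The quadratic limit

Let $R_0$ be a quadratic parameter and $\iota$ its covering involution. We recall the solution of this equation (compare [2]). Map the complement of $I\cup\iota I$ onto an annulus $e^{-L}<|v|<e^L$, respecting conjugation, with $I$ going to the outer circle. Then $\iota$ becomes $v\mapsto\pm1/v$, with the plus sign exactly when the critical points are real.

The functions

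$$\Phi_n=(e^Lv)^n+(e^Lv)^{-n},\qquad n\ge1,$$

are real on the inner circle, so they are holomorphic outside $I$. They satisfy $\Phi(x+i0)+\Phi(x-i0)=\delta\,\Phi(\iota x)$ with

$$\lambda=1+\frac{(\pm1)^n}{\cosh2nL}.$$

Their jumps $u_n=\sin(n\arg v)$ form a complete system. So $\lambda_k(R_0)>1$ is simple. It corresponds to $n=k$ for real critical points, and to $n=2k$ for non-real ones.

Fix $k$ and this $n$. Choose a finite interior point $x_0$ of $\iota I$ with $u_n(\iota x_0)\ne0$. Put

$$R_\tau(x)=R_0(x)+\frac{\tau R_0'(x_0)}{x-x_0},$$

followed by the affine map that restores $R_\tau(I)=I$. For small $\tau>0$, two new real critical values appear near $R_0(x_0)\in I$ and bound a short component of $E$. So $R_\tau$ is in case $\mathcal B22$ or $\mathcal C22$.

The kernel (2) is continuous at $\tau=0$. Hence $\lambda_k(R_\tau)>1$ for small $\tau$. After normalization, its vector $W$ tends to

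$$\bigl(\Phi(x),\Phi(x_0),\Phi(\iota x)\bigr)=\alpha_+v^n+\alpha_0+\alpha_-v^{-n},$$

where $\Phi=\Phi_n+const$, the vector $\alpha_0$ is constant, and $\alpha_\pm=(e^{\pm nL},0,e^{\mp nL})$. Formula (12) at $y=R_0(x_0)$ shows that $J<0$ in the limit. So $p$ converges.

Since $J$ is constant, the vectors $\alpha_\pm$ are null and orthogonal to $\alpha_0$. Thus the fields $F_{\alpha_\pm}$ have distinct double zeros, and $F_{\alpha_0}$ vanishes at both. Sending these two points to $0$ and $\infty$, we see that the limit of $p$ is a Möbius function of $v^n$.

On $|v|=1$ we have $W=T_2\overline W$, so $|\zeta(p)|=e^\ell$ there. By Hurwitz's theorem, $\zeta(p)\ne0,\infty$ for $1<|v|<e^L$. The path $\Upsilon$ is homotopic to the whole circle $|v|=1$ when $n=k$, and to half of it when $n=2k$. In both cases $\arg\zeta(p)$ changes by $\pm2\pi k$. So the eigenfunction of $\lambda_k(R_\tau)$ has index $k$ for small $\tau>0$.

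### 7.4. End of the proof

By Riemann's existence theorem, the critical values and the transpositions of Sect. 2.1 determine $R$ up to a Möbius map preserving $I$. A motion of the critical values lifts to a continuous family of parameters.

In cases $\mathcal B2$ and $\mathcal C2$, shrink the blue segment until it lies inside $I$, crossing one wall at a time. Then move the critical values to those of the function $R_\tau$ of Sect. 7.3.

In case $\mathcal D2$, any two configurations can be joined by moving the two critical values in the upper half-plane. To leave this case, consider

$$\frac{x^3+\tau x}{x^2+1}$$

on the segment $[1,2]$, rescaled to $I$. Its critical points satisfy $x^4+(3-\tau)x^2+\tau=0$. It is in case $\mathcal D2$ for small $\tau>0$ and in case $\mathcal C21$ for small $\tau<0$, with a wall of the second kind at $\tau=0$.

Lemma 5 now shows, for every generic $R\in\mathcal U$ and every $k$, that $\lambda_k>1$ and that all its real eigenfunctions have index $k$. In particular $\lambda_k\ne\lambda_{k+1}$, so these eigenvalues are simple.

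Finally, any fitting of a flat membrane of index $k$ gives an eigenvalue above 1. This eigenvalue must be $\lambda_k$, and its eigenfunction determines the pair $\{p,\hat p\}$. Theorem 2 is proved. ∎

## 8. Conclusion

Antisymmetric eigenfunctions have a pictorial representation for every generic PS-3 equation, once non-orientable membranes are admitted. When $I$ meets $E$, the pictures enumerate the spectrum above 1 without gaps or repetitions. We have not enumerated the fittings in the other five cases or for $\lambda<1$, and symmetric eigenfunctions are not treated here.
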